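# A proof of the approximate tubular neighborhood theorem by compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hughes's theorem that pure subsets of manifold stratified spaces have approximate tubular neighborhoods, under the original dimension and compactness hypotheses. Small ambient isotopies compress a neighborhood toward the subset, and the neighborhood map is read off from an infinite composition of them. The case of a single stratum is not assumed, and no approximation or uniqueness theorem for approximate fibrations is used.

## 1. Introduction

A tubular neighborhood of a compact smooth submanifold can be contracted radially, and its projection is the limit of the contraction. For topological submanifolds the bundle structure may be lost [14], and in the stratified spaces of Quinn [13] even the mapping cylinder structure may be lost. What remains is an approximate tubular neighborhood. Its existence was established for an isolated singular point by Hughes and Ranicki [9], for two strata by Hughes, Taylor, Weinberger and Williams [10], and for a single stratum of a general space by Hughes [8]. Our purpose is to give a new proof of the general theorem, which is also due to Hughes [6].

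**Theorem 1.1.** *Suppose that the manifold stratified space $X$ has compact singular set and that every stratum of dimension less than five is minimal. Then every pure subset $Y\subseteq X_{\rm sing}$ has an approximate tubular neighborhood in $X$.*

The terms are defined in Sections 2 and 3. Roughly, one wants a retraction $r$ onto $Y$ and a radial coordinate $f$ such that homotopies lift approximately through $(r,f)$. The metric neighborhoods of $Y$ already have such a lifting property in a crude form: the error along $Y$ is small near $Y$, and the radial error is bounded on a suitable scale. We construct homeomorphisms $H_n$ that carry a fixed neighborhood ever closer to $Y$ while spreading its levels ever farther apart on that scale. Then $r=\lim H_n$, and $f$ is the limit of the rescaled distances from $H_n(x)$ to $Y$. A crude lift, pulled back by $H_n$, is an accurate one.

The proof in [6], the only earlier one known to me, builds a neighborhood for each stratum and then makes these neighborhoods fit together. It uses the main theorem of [8] and a variant of its proof, the uniqueness theory of [10], the sucking and straightening principles, Bing's shrinking criterion, and the adjunction theorems of [7]. None of these is needed here. Apart from elementary facts, we quote three results, all older than [6]: the homotopy theory of pure subsets [5], Quinn's isotopy extension theorem [13], and topological engulfing without metric control. The first two are quoted in [6] as well, and engulfing enters there through Chapman's work [1].

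Several ideas are borrowed. Compressibility is a metric version of the compression axiom of Siebenmann, Guillou and Hähl [15], [16]. Controlled isotopies of neighborhoods of locally flat submanifolds occur in Edwards [3]. Engulfing in one stratum and then extending by Quinn's theorem is Hughes's method [8], [6, Lemma 6.7]. Lemma 4.1 is a form of Quinn's reverse tameness [13], and the proof of Lemma 5.3 uses Stallings's dual skeleton argument [17], one chart at a time as in Connell [2]. What I believe to be new is the direct passage from compressibility to the neighborhood map for an arbitrary pure subset, and the route to compressibility in Section 5.

Sections 2 and 3 give the definitions and the quoted results. Section 4 constructs the crude radial deformation. Section 5 shows that pure subsets are compressible, and Section 6 that compressible subsets have approximate tubular neighborhoods. Section 7 combines the two.

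## 2. Manifold stratified spaces

The definitions agree with those of [6]. Write $I=[0,1]$.

**Definition 2.1.** A *stratification* of $X$ is here a finite partition into locally closed sets, the *strata*, such that the closure of each stratum is a union of strata. Strata are ordered by inclusion of their closures. The *singular set* $X_{\rm sing}$ is the union of the nonmaximal strata. A *pure subset* is a closed union of strata. A map $Z\times A\to X$ is *stratum preserving along $A$* if it sends each $\{z\}\times A$ into one stratum.

For pure $Y$, let $\operatorname{holink}_s(X,Y)$ be the space of paths $\omega:I\to X$ with $\omega(0)\in Y$ and with $\omega((0,1])$ in one stratum of $X\setminus Y$. It is partitioned into strata according to the stratum of $\omega(1)$. The *local holink* at a point $x_0$ of a stratum $A$ consists of the paths in $\operatorname{holink}_s(X,\operatorname{cl}A)$ that start at $x_0$.

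**Definition 2.2.** A *manifold stratified space* is a locally compact separable metric space with a stratification by topological manifolds without boundary, such that:

1. For strata $A<B$, some neighborhood of $A$ in $A\cup B$ deforms in $A\cup B$ to $A$, rel $A$, with points of $B$ staying in $B$ until the last moment.
2. For strata $A<B$, evaluation at $0$ is a fibration $\operatorname{holink}_s(A\cup B,A)\to A$.
3. Each local holink has a stratum preserving deformation into a compact subset of itself.

Pure subsets, open subsets and products with $\mathbb R$ of such spaces are again manifold stratified; see [4, Prop. 3.4] and [7, 4.1].

Throughout, $X$ is a manifold stratified space, with a metric $d$ in which closed bounded sets are compact. Write $N_a(C)$ for the closed $a$-neighborhood of $C$. Deformations and isotopies start at the identity and are stratum preserving unless otherwise stated. An *$\varepsilon$-deformation* or *$\varepsilon$-isotopy* never moves a point more than $\varepsilon$ from its initial position. Isotopies are composed and inverted levelwise, and $h(C)$ means $h_1(C)$.

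Here are the three quoted results, in our notation and only in the generality needed.

**Theorem 2.3** (Hughes [5]). *Let $Y\subseteq X$ be pure.*

1. *There are a neighborhood $G$ of $Y$ and a homotopy $p:G\times I\to X$, rel $Y$, from the inclusion to a retraction onto $Y$, which is stratum preserving along $[0,1)$.*
2. *Evaluation at $0$, $\operatorname{holink}_s(X,Y)\to Y$, is a stratified fibration. That is, a stratum preserving homotopy in $Y$ has a stratum preserving lift with any prescribed initial lift.*

**Theorem 2.4** (Quinn [13]). *Let $Y\subseteq X$ be compact and pure, and let all strata of $X\setminus Y$ have dimension at least five. Every isotopy of $Y$ extends to an isotopy of $X$ supported in any prescribed neighborhood of $Y$.*

Minimal strata of $X\setminus Y$ that are also minimal in $X$ may have any dimension. They are closed and miss $Y$, so they can be deleted before the theorem is applied.

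The third result is Stallings's engulfing theorem, proved for topological manifolds by Newman [11] and Connell [2]. We use the version of Siebenmann, Guillou and Hähl [16], in which the connectivity hypothesis is spread over a nested sequence; see also [1].

**Theorem 2.5.** *For each $m$ there is an integer $k$ with the following property. Let $M_0\subseteq\dots\subseteq M_k=M$ and $O_0\subseteq\dots\subseteq O_k$ be open subsets of a topological $m$-manifold $M$ without boundary, with $O_i\subseteq M_i$. Suppose that, for $i<k$, every map of a compact polyhedral pair $(K,K_0)\to(M_i,O_i)$ is homotopic in $M_{i+1}$, rel $K_0$, to a map into $O_{i+1}$. Let $P\subseteq M_0$ be a locally tame polyhedron, closed in $M$, with $\dim P\le m-3$ and $P\setminus O_0$ compact. Then $P\subseteq e(O_k)$ for some compactly supported isotopy $e$ of $M$.*

**Corollary 2.6.** *Let $M_i$ and $O_i$, $0\le i\le k$, be increasing sequences of open sets in an $m$-manifold without boundary. Suppose each inclusion*
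$$(M_i,M_i\cap O_i)\to(M_{i+1},M_{i+1}\cap O_{i+1})$$
*is homotopic through maps of pairs to a map into $O_{i+1}$. If $P\subseteq M_0\cup O_0$ is a compact locally tame polyhedron of dimension at most $m-3$, then $P\subseteq e(O_k)$ for some isotopy $e$ with compact support in $M_k$.*

*Proof.* Put $O_i'=O_i\cap M_k$. Apply the theorem in $M_k$ to $P\cap M_k$ and the pairs $(M_i\cup O_i',O_i')$. A map of $(K,K_0)$ to such a pair sends each simplex of a fine subdivision into $M_i$ or into $O_i'$. It suffices to deform the subcomplex sent into $M_i$, rel its intersection with $K_0$ and with the remaining simplices. The hypothesis and homotopy extension allow this. ∎

We also use a standard fact of dimension theory [12]. Every open cover of a metric space of dimension less than $q$ has an open refinement made of $q$ families of pairwise disjoint sets.

## 3. Stratified approximate fibrations and teardrops

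**Definition 3.1.** Let $\pi:E\to B$ be a map of spaces with stratifications. A *stratified lifting problem* consists of a map $g:Z\to E$ and a stratum preserving homotopy $F:Z\times I\to B$ with $F_0=\pi g$. A *controlled solution* is a map $\tilde F:Z\times I\times[0,1)\to E$ such that:

- $\tilde F$ is stratum preserving along $I\times[0,1)$;
- $\tilde F(z,0,t)=g(z)$;
- $\pi\tilde F$ extends continuously by $F$ at $t=1$.

If every problem has such a solution, $\pi$ is a *weak stratified approximate fibration*. If also $\pi$ is proper and $E,B$ are manifold stratified, it is a *manifold stratified approximate fibration* (MSAF).

**Definition 3.2.** The *teardrop* of $\pi:E\to Y\times\mathbb R$ is $E\amalg Y$ with the coarsest topology in which $E$ is an open subspace and the extension of $\pi$ by $y\mapsto(y,+\infty)$ is continuous. An *approximate tubular neighborhood* of $Y\subseteq X$ is an open neighborhood $U$ together with an MSAF $U\setminus Y\to Y\times\mathbb R$ whose teardrop topology is the given topology of $U$.

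It is enough to find a proper map $\varphi:U\to Y\times[0,1)$, with $\varphi^{-1}(Y\times\{0\})=Y$ and $\varphi(y)=(y,0)$, that is a weak stratified approximate fibration over $Y\times(0,1)$. Indeed, identify $[0,1)$ with $(-\infty,+\infty]$, reversing the order. Since $\varphi$ is closed, the preimages of neighborhoods of $(y,0)$ form a neighborhood base at $y$. So $U$ has the teardrop topology.

## 4. Radial deformations near pure subsets

In this section and the next two, $Y$ is a nonempty compact pure subset. Put
$$W=X\setminus Y,\qquad |x|=d(x,Y),\qquad N_a=N_a(Y).$$

**Lemma 4.1.** *For every $\varepsilon>0$ there is an $\varepsilon$-deformation of $W$ whose final image has positive distance from $Y$.*

*Proof.* Call a compact set $C\subseteq Y$ *avoidable* if there are arbitrarily small deformations of $W$ whose final images have positive distance from $C$.

Suppose $C$ is avoidable, $C'\subseteq Y$ is compact, and all compact subsets of $C'\setminus C$ are avoidable. Then $C\cup C'$ is avoidable. To see this, first deform $W$ off $N_{3\gamma}(C)$ for some small $\gamma>0$. Then apply a $\gamma$-deformation avoiding $\{y\in C':d(y,C)\ge\gamma\}$.

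In particular, finite unions of avoidable sets are avoidable. Adding the strata of $Y$ in increasing order, we reduce to a compact set $C$ in the interior of a closed ball $D$ in a stratum $A$.

Let $E$ consist of the paths in $\operatorname{holink}_s(X,\operatorname{cl}A)$ that start in $D$. By Theorem 2.3(2), all homotopies in $D$ have stratum preserving lifts to $E$. The usual trivialization of a fibration over a contractible base therefore gives a stratum preserving fibre homotopy equivalence between $E$ and the product of $D$ with a local holink. By Definition 2.2(3), there is a deformation $\Phi_u$ of $E$ that preserves initial points and ends in a compact set $K\subseteq E$.

Take $\varepsilon$ so small that $C'=N_{3\varepsilon}(C)\cap\operatorname{cl}A$ lies in the interior of $D$. Choose $t_0>0$ so that $\kappa([0,t_0])$ is within $\varepsilon$ of $\kappa(0)$ for every $\kappa\in K$. Apply Theorem 2.3(1) to $\operatorname{cl}A$. If $G$ is a small open neighborhood of $C'$, the reversed track $\omega_x$ of each $x\in G\setminus\operatorname{cl}A$ belongs to $E$ and stays within $\varepsilon$ of $\omega_x(0)$. A partition of unity gives a continuous $t(x)\in(0,t_0]$ such that $\Phi_u(\omega_x)([0,t(x)])$ is within $\varepsilon$ of $\omega_x(0)$ for all $u$.

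Let $\zeta_x$ be the concatenation of three paths:

- $\omega_x$, from time $1$ back to time $t(x)$;
- $u\mapsto\Phi_u(\omega_x)(t(x))$;
- $\Phi_1(\omega_x)$, from time $t(x)$ to time $t_0$.

It starts at $x$, stays in the stratum of $x$ and within $2\varepsilon$ of $x$, and ends in the compact set $K'=\{\kappa(t_0):\kappa\in K\}$, which misses $\operatorname{cl}A$.

Let $\chi:X\to I$ have compact support in $G$ and equal $1$ near $C'$. Then $(x,u)\mapsto\zeta_x(u\chi(x))$, extended by the identity, is a $2\varepsilon$-deformation of $X\setminus\operatorname{cl}A$. Points with $\chi=1$ end in $K'$. Points outside $N_{3\varepsilon}(C)$ end at least $\varepsilon$ from $C$. All other points lie in a compact subset of $X\setminus\operatorname{cl}A$, and hence end in one. Restricting to $W$ shows that $C$ is avoidable. ∎

**Proposition 4.2.** *There are a map $V:W\times(0,\infty)\to W$ and a decreasing homeomorphism $L:(0,\infty)\to\mathbb R$ such that:*

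1. *$V(x,b)$ lies in the stratum of $x$, and $V(x,|x|)=x$.*
2. *$d(V(x,b),x)\to0$ as $\max(|x|,b)\to0$.*
3. *$\bigl|L(|V(x,b)|)-L(b)\bigr|\le1$ whenever $\max(|x|,b)$ is sufficiently small.*

*Proof.* We combine an outward push and an inward push.

By Lemma 4.1 there are radii $\rho_0>\rho_1>\dots\to0$ and $\rho_j$-deformations $R^j$ of $W$ that are fixed where $|x|\ge\rho_j$ and end outside $N_{\rho_{j+1}}$. Indeed, given $\rho_j$, damp out a $\rho_j/4$-deformation between $|x|=\rho_j/2$ and $|x|=\rho_j$, and then choose $\rho_{j+1}\le\rho_j/2$. Put
$$Q_b=R_1^{j+1}R^j_{1-u}\quad\text{for } b=(1-u)\rho_{j-1}+u\rho_j,\ u\in I,\ j\ge 1,$$
and $Q_b=Q_{\rho_0}$ for $b\ge\rho_0$. The formulas agree at the endpoints because $R_1^{j+1}R_1^j=R_1^j$. The map $Q_b$ moves points at most $2b$ and fixes $x$ if $|x|\ge b$. Its image stays uniformly away from $Y$ when $b$ is bounded away from $0$.

Damp out the homotopy $p$ of Theorem 2.3(1), so that it is defined on $X$ and $p_1(N_a)\subseteq Y$ for some $a>0$. Let $\chi:[0,\infty)\to I$ be $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and put
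$$P_b(x)=p\Bigl(x,\frac{\chi(|x|/b)}{1+b}\Bigr).$$
Then $P_b$ fixes $x$ if $|x|\le b$. The track of $x$ under $p$ has diameter tending to $0$ with $|x|$. Considering $|x|\le2b$ and $|x|\ge2b$ separately, we see that $|P_bx|\to0$ uniformly on $N_a$ as $b\to0$.

Set $V(x,b)=Q_bP_b(x)$. Properties (1) and (2) follow. We can also choose $s_0>s_1>\dots\to0$ so rapidly decreasing that, for $x\in N_a\setminus Y$,
$$b\le s_{j+1}\ \Rightarrow\ |V(x,b)|\le s_j,\qquad b\ge s_j\ \Rightarrow\ |V(x,b)|\ge s_{j+1}.$$
Any $L$ with $L(s_j)=j/2$ satisfies (3). ∎

## 5. Compressing neighborhoods of pure subsets

**Definition 5.1.** $Y$ is *compressible* if for every $\varepsilon>0$ there is $\delta>0$ such that, for every neighborhood $O$ of $Y$, some $\varepsilon$-isotopy of $X$ fixes $Y$ pointwise and carries $N_\delta$ into $O$.

The point is that $\delta$ does not depend on $O$. In this section $X$ satisfies the hypotheses of Theorem 1.1.

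**Theorem 5.2.** *Every nonempty pure subset $Y\subseteq X_{\rm sing}$ is compressible.*

The first two lemmas take place in one manifold. Fix a stratum $S\subseteq W$ such that $Y\cup S$ is closed.

**Lemma 5.3.** *Let $A,D\subseteq Y$ be compact. For every $\gamma>0$ there is $\delta>0$ such that, for every $\eta>0$, some isotopy of $S$ with compact support in $N_\gamma(D)$ carries $S\cap N_\delta(A\cup D)$ into $N_\gamma(A)\cup N_\eta$.*

*Proof.* If $S$ is minimal in $X$, it misses $N_\delta$ for small $\delta$. So assume $m=\dim S\ge5$, and assume $D\neq\emptyset$.

*Step 1 (Three families of open sets).* Take $k$ from Theorem 2.5, and put $c_*=1+(m+1)(2k+1)$ and $\tau=\gamma/(2c_*+1)$. Define functions on $S$ by
$$\alpha=\frac{d(x,A)}\tau-c_*-1,\qquad \beta=\frac{d(x,D)}\tau-c_*-1,\qquad \ell=L(|x|)-\ell_0,$$
with $\alpha=+\infty$ if $A$ is empty. For $b\ge-c_*$, consider the homotopy
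$$\sigma_u(x)=V\bigl(x,L^{-1}(\ell_0+(1-u)\ell(x)+ub)\bigr),\qquad \ell(x)\ge-c_*,\ u\in I .$$
It starts at the inclusion. By Proposition 4.2, the constant $\ell_0$ can be fixed so large that

> $(*)$ each coordinate of $(\alpha,\beta,\ell)$ at $\sigma_u(x)$ is within $1$ of the corresponding coordinate of $(\alpha(x),\beta(x),(1-u)\ell(x)+ub)$.

Choose $\delta\le\tau$ so that $\ell\ge c_*$ on $S\cap N_\delta$. Given $\eta$, choose $\Lambda\ge c_*$ so that $\{\ell>\Lambda-c_*\}\subseteq N_\eta$. For $1\le c\le c_*$, define open subsets of $S$, increasing with $c$:
$$\begin{aligned}\mathrm{In}_c&=\{\alpha<c\}\cup\{\ell>\Lambda-c\},\\ \mathrm{Out}_c&=\{\min(\alpha,\beta)>-c\}\cup\{\ell<c\},\\ G_c&=\{\beta<c\}\cap\{\ell>-c\}.\end{aligned}$$
Then $G_{c_*}\subseteq N_\gamma(D)$, $\mathrm{In}_{c_*}\subseteq N_\gamma(A)\cup N_\eta$, and $\mathrm{Out}_{c_*}$ misses $N_\delta(A\cup D)$. It therefore suffices to find isotopies $g,h$ with compact support in $G_{c_*}$ such that
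$$g(\mathrm{In}_{c_*})\cup h(\mathrm{Out}_{c_*})=S,$$
for then $g^{-1}h$ is as required.

Note that $S\setminus(\mathrm{In}_1\cup\mathrm{Out}_1)$ lies in $G_1$. It is compact, because $1\le\ell\le\Lambda$ on it and $Y\cup S$ is closed.

*Step 2 (Engulfing polyhedra).* Let $c'=c+2k+1\le c_*$, and let $J$ denote either of the families $\mathrm{In}$, $\mathrm{Out}$. Let $P\subseteq G_c$ be a compact locally tame polyhedron of dimension at most $m-3$. We claim that some isotopy $e$ with compact support in $G_{c'}$ satisfies
$$e(J_{c'})\supseteq P\cup J_c .$$

Write $\bar J_c$ for the closed set defined by the corresponding weak inequalities. For $0\le i\le k$, put
$$M_i=G_{c+i}\setminus\bar J_{c+k-i},\qquad O_i=J_{c+k+1+i}.$$
Take $b=\Lambda-c-k-\frac12$ for $\mathrm{In}$, and $b=c+k+\frac12$ for $\mathrm{Out}$. For fixed $\alpha$ and $\beta$, the values of $\ell$ allowed by the inequalities defining $O_i$ form an interval containing $b$. Those allowed for $M_i$ form either the empty set or an interval containing $b$. Passing from $i$ to $i+1$ relaxes every inequality by $1$.

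By $(*)$, the homotopy $\sigma$ thus takes $M_i$ into $M_{i+1}$, takes $M_i\cap O_i$ into $O_{i+1}$, and ends in $O_{i+1}$. Also $P\subseteq M_0\cup O_0$. Corollary 2.6 gives $e$ with $P\subseteq e(J_{c'})$. Its support lies in $M_k$, which misses $J_c$, and the claim follows.

*Step 3 (Stretching, one chart at a time).* By the dimension theory fact in Section 2, $S$ is covered by open sets $E_1,\dots,E_{m+1}$, each homeomorphic to an open subset of $\mathbb R^m$. Shrink this cover to a closed cover $K_j\subseteq E_j$. We show by induction on $j$ that, for $c=1+j(2k+1)$, there are isotopies $g,h$ with compact support in $G_c$ such that
$$K_1\cup\dots\cup K_j\subseteq g(\mathrm{In}_c)\cup h(\mathrm{Out}_c).$$
The case $j=0$ is trivial, and $j=m+1$ finishes the proof.

Given $g,h$ for $j$, the set $B=S\setminus(g(\mathrm{In}_c)\cup h(\mathrm{Out}_c))$ is a compact subset of $G_c$. Let $\Omega$ be an open neighborhood of $B\cap K_{j+1}$ with compact closure in $G_c\cap E_{j+1}$. Put $K=K_1\cup\dots\cup K_{j+1}$. The four open sets
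$$g(\mathrm{In}_c),\quad h(\mathrm{Out}_c),\quad \Omega,\quad S\setminus K$$
cover $S$. Triangulate $E_{j+1}$, linearly in its coordinates, so that each simplex lies in one of them.

Let $T$ be the finite complex of simplices contained in $\Omega$. Let $P$ be its $(m-3)$-skeleton and $Q$ the dual skeleton, so that $\dim Q\le2\le m-3$. Step 2, applied to $g^{-1}(P)$ and $h^{-1}(Q)$, gives isotopies $e,e'$ with
$$U_1=ge(\mathrm{In}_{c'})\supseteq P\cup g(\mathrm{In}_c),\qquad U_2=he'(\mathrm{Out}_{c'})\supseteq Q\cup h(\mathrm{Out}_c).$$

Now slide along the join lines from the $(m-3)$-skeleton toward its dual, damping out on lines away from $|T|$. This gives an isotopy $w$ with compact support in $G_c\cap E_{j+1}$ that preserves every simplex and satisfies $|T|\subseteq w(U_1)\cup U_2$. Simplices contained in $g(\mathrm{In}_c)$ or $h(\mathrm{Out}_c)$ remain covered, and points outside $E_{j+1}$ do not move. Hence $K\subseteq w(U_1)\cup U_2$, and $wge$, $he'$ complete the induction. ∎

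**Lemma 5.4.** *For every $\varepsilon>0$ there is $\delta>0$ such that, for every $\eta>0$, some compactly supported $\varepsilon$-isotopy of $S$ carries $S\cap N_\delta$ into $N_\eta$.*

*Proof.* The space $Y$ is finite dimensional; put $q=\dim Y+1$. Write $Y=D_1\cup\dots\cup D_q$, where each $D_j$ is a finite disjoint union of compact sets of diameter less than $\varepsilon/q$. For small $\gamma$, the set $N_\gamma(D_j)$ has the same form. Every isotopy supported in it is then an $\varepsilon/q$-isotopy.

Put $A_j=D_1\cup\dots\cup D_j$. We find $\delta_j>0$ such that, for every $\eta$, a compactly supported $j\varepsilon/q$-isotopy carries $S\cap N_{\delta_j}(A_j)$ into $N_\eta$. For $j=0$ there is nothing to do.

Obtain $\delta_j$ from Lemma 5.3, with $A=A_{j-1}$, $D=D_j$ and a small $\gamma\le\delta_{j-1}$. Given $\eta$, take the isotopy $g$ supplied by stage $j-1$. Choose $\eta'\le\eta$ so that $N_{\eta'}$ misses the support of $g$, and take $e$ from Lemma 5.3 for $\eta'$. Then $ge$ serves for stage $j$. Finally, let $\delta=\delta_q$. ∎

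The next lemma adds control to Quinn's theorem.

**Lemma 5.5.** *If $Y$ is compressible, every $\varepsilon$-isotopy $g$ of $Y$ extends to a $2\varepsilon$-isotopy of $X$.*

*Proof.* Put $\gamma=\varepsilon/4$, and take $\delta$ for $\gamma$ from Definition 5.1. Theorem 2.4 extends $g$ to an isotopy $G$ supported in the compact set $N_\delta$. Choose $0=t_0<\dots<t_\nu=1$ so that $G_tG_{t_i}^{-1}$ moves points at most $\gamma$ for $t\in[t_i,t_{i+1}]$.

Suppose a $2\varepsilon$-isotopy $h$ extending $g$ has been defined up to time $t_i$. The set
$$O=\{x:d(h_{t_i}^{-1}x,x)<\varepsilon+\gamma\}$$
is a neighborhood of $Y$. Let $c$ be the end of a $\gamma$-isotopy that fixes $Y$ and carries $N_\delta$ into $O$. For $t\in[t_i,t_{i+1}]$, put
$$h_t=(c\,G_tG_{t_i}^{-1}c^{-1})\,h_{t_i}.$$
This extends $g_t$. The factor in parentheses is supported in $O$ and moves points at most $3\gamma$. So either $h_tx=h_{t_i}x$, or $h_{t_i}x\in O$ and $d(h_tx,x)<\varepsilon+4\gamma=2\varepsilon$. ∎

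*Proof of Theorem 5.2.* We induct on the number of strata of $X_{\rm sing}\setminus Y$. If $Y=X_{\rm sing}$, the strata of $W$ are open in $X$. Apply Lemma 5.4 in each of them and extend by the identity.

Otherwise let $S$ be minimal among the strata of $X_{\rm sing}\setminus Y$. Then $Y'=Y\cup S$ is pure, and it is compressible by induction. Given $\varepsilon$, take $\delta_1$ from Lemma 5.4. Put $\varepsilon'=\min(\varepsilon,\delta_1/2)$, and take $\delta\le\delta_1/2$ from Definition 5.1 for $Y'$ and $\varepsilon'$.

Let $O$ be an open neighborhood of $Y$. Lemma 5.4 gives an $\varepsilon$-isotopy of $Y'$ that fixes $Y$ and carries $Y'\cap N_{\delta_1}$ into $O$. By Lemma 5.5, applied to $Y'$, it extends to a $2\varepsilon$-isotopy $h$ of $X$. The set
$$O'=h^{-1}(O)\cup(X\setminus N_{\delta_1})$$
is a neighborhood of $Y'$. Let $c$ be an $\varepsilon'$-isotopy that fixes $Y'$ and carries $N_\delta(Y')$ into $O'$. Then $c(N_\delta)\subseteq O'\cap N_{\delta_1}\subseteq h^{-1}(O)$. Thus the $3\varepsilon$-isotopy $hc$ fixes $Y$ and carries $N_\delta$ into $O$. ∎

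## 6. Approximate tubular neighborhoods of compressible subsets

No dimension hypothesis is needed in this section.

**Theorem 6.1.** *A compressible compact pure subset $Y$ of a manifold stratified space has an approximate tubular neighborhood.*

*Proof.* All isotopies in this proof fix $Y$ pointwise. For each $a>0$, choose $\theta(a)\in(0,a/2]$ so small that:

- $L(\theta(a))\ge L(a)+1$;
- $N_{2\theta(a)}$ can be carried into any neighborhood of $Y$ by an $a/4$-isotopy.

A *ladder* is a sequence $0<a_1<\dots<a_\nu$ with $a_i\le\theta(a_{i+1})$.

*Step 1 (Spreading a ladder).*

**Claim 6.2.** *Given a ladder $a_1<\dots<a_\nu$ and a neighborhood $O$ of $Y$, there are an $a_\nu/2$-isotopy $h$ and a ladder $b_1<\dots<b_{2\nu}=a_\nu/2$ such that $N_{b_1}\subseteq h(O)$ and*
$$N_{b_{2i}}\subseteq h(N_{a_i})\subseteq N_{b_{2i+1}}\qquad(1\le i<\nu).$$

*Proof.* We construct $h=h^{\nu-1}\cdots h^1$, where $h^i$ is an $a_{i+1}/4$-isotopy. Write $k^i=h^{\nu-1}\cdots h^i$ and $k^\nu=\mathrm{id}$. Start with $b_{2\nu-1}=\theta(b_{2\nu})$, and make the following choices for $i=\nu-1,\dots,1$:

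- choose $h^i$ carrying $N_{2a_i}$ into $(k^{i+1})^{-1}(N_{b_{2i+1}})$;
- choose $b_{2i}\le\theta(b_{2i+1})$ with $N_{b_{2i}}\subseteq k^i(N_{a_i/2})$;
- put $b_{2i-1}=\theta(b_{2i})$.

The composite $h^{i-1}\cdots h^1$ moves points at most $(a_i+\dots+a_2)/4\le a_i/2$. It therefore takes $N_{a_i}$ to a set between $N_{a_i/2}$ and $N_{2a_i}$. Applying $k^i$ gives the two inclusions. The same estimate bounds the size of $h$. Finally, decrease $b_1$ until $N_{b_1}\subseteq h(O)$. ∎

*Step 2 (Defining the map).* Begin with $H_1=\mathrm{id}$ and a ladder $a^1_1<a^1_2=1/2$. Given $H_n$ and a ladder $(a^n_i)$ with $2^n$ terms and last term $2^{-n}$, apply the claim with $O=H_n(N_{1/n})$. Call the new ladder $(a_i^{n+1})$, and set $H_{n+u}=h_uH_n$ for $u\in I$.

This defines a continuous family of stratum preserving homeomorphisms $H_t$, $t\ge1$. On $[n,n+1]$ it changes by at most $2^{-n-1}$. Hence it converges uniformly to a map $r:X\to X$ fixing $Y$.

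Let $\lambda_n$ be a homeomorphism of $[0,\infty)$ with $\lambda_n(a^n_i)=i2^{-n}$, and put
$$f_n(x)=\lambda_n(|H_nx|).$$
For $1\le i<2^n$, the inclusions in the claim say that
$$\begin{aligned}f_n(x)>i2^{-n}\ &\Rightarrow\ f_{n+1}(x)>i2^{-n},\\ f_n(x)\le i2^{-n}\ &\Rightarrow\ f_{n+1}(x)\le i2^{-n}+2^{-n-1}.\end{aligned}\tag{6.1}$$
Thus $\min(f_n,1)$ and $\min(f_{n+1},1)$ differ by at most $3\cdot2^{-n-1}$. These functions converge uniformly to a map $f:X\to I$.

Clearly $f=0$ on $Y$. If $|x|>1/n$, the choice of $O$ gives $f_{n+1}(x)>2^{-n-1}$, and then $f(x)\ge2^{-n-1}$ by (6.1). So $f^{-1}(0)=Y$.

For $c<1$ and all large $n$, the closed set $f^{-1}([0,c])$ lies in $H_n^{-1}(N_{2^{-n}})$. It is therefore compact, and $r$ maps it into $Y$. With $U=\{f<1\}$, we obtain a proper map
$$\varphi=(r,f):U\to Y\times[0,1),\qquad \varphi^{-1}(Y\times\{0\})=Y,\qquad\varphi(y)=(y,0).$$
By Section 3, it remains to solve stratified lifting problems over $Y\times(0,1)$.

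Consecutive terms of a ladder are at least $1$ apart in the coordinate $L$. So Proposition 4.2(3) gives the estimate for which the ladders were built:
$$\bigl|\lambda_n(|V(x,b)|)-\lambda_n(b)\bigr|\le2^{1-n}\tag{6.2}$$
whenever $\lambda_n(b)\le1-2^{-n}$ and $\max(|x|,b)$ is below a fixed bound independent of $n$.

*Step 3 (Lifting the $Y$-coordinate).* Let $g:Z\to U\setminus Y$ and $F=(F',F''):Z\times I\to Y\times(0,1)$ be a stratified lifting problem. It is pulled back from the problem parametrized by all pairs $(x,\omega)$, where $\omega$ is a path in one stratum starting at $\varphi(x)$. We may thus assume that $Z$ is metrizable.

It suffices to find a map $G:Z\times I\times[1,\infty)\to W$ such that:

- (a) $G(z,s,t)$ lies in the stratum of $g(z)$, and $G(z,0,t)=g(z)$;
- (b) $(r,f)G(z_j,s_j,t_j)\to F(z,s)$ whenever $(z_j,s_j,t_j)\to(z,s,\infty)$.

Indeed, (b) and a partition of unity give a continuous $T:Z\times I\to[0,\infty)$ such that $G(z,s,t+T(z,s))\in U$ for all $t\ge1$. Reparametrizing $[1,\infty)$ as $[0,1)$ then gives a controlled solution.

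For $x\in U\setminus Y$, the path $u\mapsto H_{1/u}(x)$, completed by $r(x)$ at $u=0$, belongs to $\operatorname{holink}_s(X,Y)$ and depends continuously on $x$. By Theorem 2.3(2), $F'$ has a stratum preserving lift $\Gamma:Z\times I\to\operatorname{holink}_s(X,Y)$ such that $\Gamma(z,0)$ is this path for $x=g(z)$. Put
$$\xi(z,s,t)=H_t^{-1}\bigl(\Gamma(z,s)(1/t)\bigr).$$
Then $\xi$ satisfies (a). Since $H_t\to r$ uniformly, it also satisfies the $r$-component of (b).

*Step 4 (Lifting the radial coordinate).* Define positive functions
$$\mu_n(z,s)=F''(z,s)\,\frac{f_n(g(z))}{f(g(z))}.$$
They converge locally uniformly to $F''$, and $\mu_n(z,0)=f_n(g(z))$. For $v\in I$ and $x\in W$, put
$$M_n^v(x)=H_n^{-1}V\Bigl(H_nx,\ \lambda_n^{-1}\bigl((1-v)f_n(x)+v\mu_n(z,s)\bigr)\Bigr),$$
suppressing the dependence on $(z,s)$. This map preserves strata. It is the identity when $v=0$, and it fixes $g(z)$ when $s=0$. Consequently
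$$G(z,s,n+u)=M_{n+1}^{\min(1,2u)}\,M_n^{\min(1,2-2u)}\bigl(\xi(z,s,n+u)\bigr),\qquad u\in I,$$
is well defined and continuous, and it satisfies (a).

To prove (b), let $(z_j,s_j)\to(z,s)$ and write $F(z,s)=(y,a)$. Consider any sequences $n_j\to\infty$, $v_j\in I$ and $x_j\in W$ with $r(x_j)\to y$. Put $x_j'=M_{n_j}^{v_j}(x_j)$, formed with the parameters $(z_j,s_j)$. We make two observations.

(i) *$r(x_j')\to y$.* We have $H_{n_j}x_j\to y$. The second argument of $V$ lies between $|H_{n_j}x_j|$ and $\lambda_{n_j}^{-1}(\mu_{n_j})$. The latter is eventually at most $2^{-n_j}$, because $\mu_{n_j}\to a<1$. Both arguments are thus small, and Proposition 4.2(2) gives $H_{n_j}x_j'\to y$. Hence $r(x_j')\to y$.

(ii) *If all $v_j=1$, or if $f(x_j)\to a$, then $f(x_j')\to a$.* In either case $(1-v_j)f_{n_j}(x_j)+v_j\mu_{n_j}\to a$. By (6.2), $f_{n_j}(x_j')\to a$. Hence $f(x_j')\to a$.

Applying (i) twice proves the $r$-component of (b). At least one of the two exponents in the formula for $G$ equals $1$, and after passing to subsequences it is always the same one. By (ii), that factor makes $f$ converge to $a$, and a factor applied after it preserves this convergence. This proves (b) and the theorem. ∎

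## 7. Proof of the main result

**Theorem 7.1.** *Suppose that the manifold stratified space $X$ has compact singular set and that every stratum of dimension less than five is minimal. Then every pure subset $Y\subseteq X_{\rm sing}$ has an approximate tubular neighborhood in $X$.*

*Proof.* We may assume $Y$ is nonempty. It is closed in $X_{\rm sing}$ and hence compact. It is compressible by Theorem 5.2, so Theorem 6.1 applies. ∎

**Remark 7.2.** The dimension hypothesis is used only to invoke Theorem 2.4 and to engulf the dual skeleton in Lemma 5.3. The map $\varphi$ is built over all of $Y$ at once, which is why neighborhoods of different strata never have to be matched.
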